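\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cI}{\mathcal{I}}

\title{A Short Proof of the XP Bound for\\ Constrained Two-Sided Circular Graph Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-sided circular layout routes some edges of a graph around the outside of the circle that carries the vertices. Choosing these edges optimally, with at most $k$ crossings on each, amounts to finding a maximum-weight induced subgraph of degree at most $k$ in a circle graph. Klute and N\"ollenburg gave an algorithm for this problem with running time $O(\gamma^{2k}\ell)$ for every fixed $k$, where $\gamma$ is the maximum degree and $\ell$ is the total chord length. We give a short, self-contained proof of their theorem. It uses one recurrence for all $k$, in which each step involves only two connected sets of at most $k+1$ chords.
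\end{abstract}

\section{Introduction}

In a circular layout the vertices of a graph lie on a circle and the edges are chords. Even if the vertex order is fixed, one can save crossings by moving some edges to the exterior. Gansner and Koren~\cite{gk} computed a best crossing-free set of exterior edges. This is a maximum-weight independent set problem in a circle graph, which Valiente's algorithm~\cite{v} solves in time linear in the total chord length~$\ell$.

Klute and N\"ollenburg~\cite{kn} allowed up to $k$ crossings per exterior edge, which leads to induced subgraphs of degree at most $k$. They proved that this problem is NP-hard if $k$ is part of the input. Their main theorem states that for fixed $k$ it can be solved in $O(\gamma^{2k}\ell)\subseteq O(n^{2k+2})$ time on a circle graph with $n$ vertices and maximum degree~$\gamma$. As they note, membership in XP also follows from a metatheorem of Fomin, Todinca and Villanger~\cite{ftv}, but with a much larger running time.

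\paragraph{Contribution.}
We reprove the main theorem of~\cite{kn} with the same running time, for all $k\ge0$ and arbitrary real weights (Theorem~\ref{thm:main}). The algorithm cuts a range of interval endpoints at one point, guesses the selected intervals through that point, and solves the two sides independently. We restrict it to cuts that can be described by two connected sets of at most $k+1$ intervals. Counting these cuts gives the time bound at once (Lemma~\ref{lem:count}), and a short argument shows that they suffice (Lemma~\ref{lem:split}). No outside result is needed.

The proof in the arXiv version of~\cite{kn} works with capacity vectors over all endpoints, a five-case successor relation between these vectors, and weight corrections for newly and previously selected intervals. We need none of these. Its time analysis identifies vectors that agree on an interval $I$ and its neighbors, although the sweep through $I$ also carries capacities of intervals nested in~$I$. Lemma~\ref{lem:split} accounts explicitly for every interval that has to be remembered.

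Several ideas are borrowed. Overlap counters and the dummy interval come from~\cite{kn}, and charging the work to pairs of an interval and a point in it goes back to~\cite{v}. The closest precursor of Lemma~\ref{lem:split} is due to Firman, Gutowski, Kryven, Okada and Wolff~\cite{f}. They triangulate an outer $k$-planar drawing recursively so that each diagonal is crossed at most $k$ times, and we use their idea of splitting at the less crossed end of a chord. Dynamic programs along such triangulations appear in~\cite{kow,rb}. In our setting the drawing is the unknown solution, so its triangles must be guessed, and trying all of them gives a bound in terms of $n$ only. What we add is an asymmetric invariant that leaves just $O(\gamma^{2k}\ell)$ guesses.

\section{Preliminaries}

\subsection{Problem transformation}

We recall the model of~\cite{kn}. Let $G$ be a graph with weights $w(u)$ on its vertices and $w(u,v)$ on its edges. The \emph{bounded-degree maximum-weight induced subgraph problem} ($k$-BDMWIS) asks for a vertex set $S$ such that $G[S]$ has maximum degree at most $k$ and
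\[
W(S)=\sum_{u\in S}w(u)-\sum_{uv\in E(G[S])}w(u,v)
\]
is maximum. For a circular layout, let $G$ be the intersection graph of the chords and put $w(u)=\deg(u)$. Then $W(S)$ is the number of crossings saved by moving $S$ to the exterior: in the interior if all edge weights are~$1$, and in total if they are~$2$.

\subsection{Interval representation of circle graphs}

Cutting the circle open turns chords into intervals~\cite{g}. As in~\cite{kn}, the input is therefore a set $\cI$ of $n$ closed intervals whose $2n$ endpoints are $1,\dots,2n$. Two intervals \emph{overlap}, or are \emph{neighbors} in $G$, if each contains exactly one endpoint of the other. Hence an interval $I\neq J$ that contains an endpoint of $J$ either overlaps $J$ or \emph{nests} it, that is, $I\supset J$.

We write $\deg_S(I)$ for the number of neighbors of $I$ in $S$. A set $S\subseteq\cI$ is a \emph{$k$-overlap set} if $\deg_S(I)\le k$ for all $I\in S$, and the task is to find one of maximum weight $W(S)$. Let $\ell=\sum_{[a,b]\in\cI}(b-a)\ge n$, and let $\gamma$ be the maximum degree of $G$. We assume $\gamma\ge1$, since the problem is trivial otherwise. Constants in $O$-notation may depend on $k$.

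\section{An algorithm for $k$-BDMWIS on circle graphs}

\subsection{Notation and definitions}

Let $I_p$ be the interval with endpoint $p$. We add a dummy interval $I_0=I_{2n+1}=[0,2n+1]$, which has no neighbors and is never selected. A set of intervals is \emph{connected} if its overlap graph is, and it \emph{covers} the points of its union. The union of a connected set is an interval.

A \emph{window} is an open interval $(x,y)$ with integer ends $0\le x<y\le 2n+1$. It is \emph{trivial} if $y=x+1$. An interval \emph{enters} a window if exactly one of its endpoints lies in the window. A \emph{split} is a tuple $(x,p,y,B,M)$, where
\begin{itemize}
\item $p$ is an integer in the window $(x,y)$,
\item $B$ is a set of intervals that enter $(x,y)$, and
\item $M$ is a set of intervals that lie in $(x,y)$ and contain $p$.
\end{itemize}
The split is \emph{narrow} if there are connected sets $Y$ and $Z$, of at most $k+1$ intervals each, such that $Y$ covers $x$, the set $Z$ contains $I_x$ or $I_{x+1}$, and $B\cup M\cup\{I_p,I_y\}\subseteq Y\cup Z$.

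\begin{lemma}\label{lem:count}
The narrow splits can be listed, possibly with repetitions, in $O(\gamma^{2k}\ell)$ time.
\end{lemma}

\begin{proof}
Scanning the integer points of every interval yields the adjacency lists of $G$ in $O(\ell)$ time. There are $O(\ell)$ ways to choose $x$ together with a member of $Y$ that contains it. A connected set of at most $k+1$ intervals can be grown from any one member by adding, at most $k$ times, a neighbor of a member already present. This gives $O(\gamma^k)$ choices for $Y$ and $O(\gamma^k)$ choices for $Z$. As $|Y\cup Z|\le 2k+2$, only $O(1)$ choices remain for $p$, $y$, $B$ and $M$.
\end{proof}

\subsection{Properties of $k$-overlap sets}\label{sec:properties}

Fix a $k$-overlap set $S$. Its members that enter $(x,y)$ from the left and from the right form the sets
\[
L(x,y)=\{[a,b]\in S: a\le x<b<y\},\qquad R(x,y)=\{[a,b]\in S: x<a<y\le b\}.
\]
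The \emph{split of $S$} at $x<p<y$ has $B=L(x,y)\cup R(x,y)$, and its set $M$ consists of all members of $S$ that lie in $(x,y)$ and contain $p$. Our invariant is the following.
\begin{itemize}
\item A \emph{left guard} of $(x,y)$ is a connected set of at most $k/2+1$ intervals that includes $L(x,y)\cup\{I_x\}$.
\item A \emph{right guard} of $(x,y)$ is a connected set of at most $k+1$ intervals that includes $R(x,y)\cup\{I_y\}$ and covers $x$.
\end{itemize}
A window is \emph{good} if it is trivial or has both guards. The window $(0,2n+1)$ is good, with $\{I_0\}$ in both roles.

\begin{lemma}\label{lem:split}
Every nontrivial good window $(x,y)$ contains an integer $p$ such that $(x,p)$ and $(p,y)$ are good and the split of $S$ at $x<p<y$ is narrow.
\end{lemma}

\begin{proof}
Let $X$ be a left guard and $Y$ a right guard of $(x,y)$. For every $p$ we have $L(x,p)\subseteq L(x,y)$ and $R(p,y)\subseteq R(x,y)$, and $Y$ covers $p$. So $X$ is a left guard of $(x,p)$ and $Y$ is a right guard of $(p,y)$. It suffices to find $p$ together with
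\begin{itemize}
\item a left guard $X'$ of $(p,y)$,
\item a right guard $Y'$ of $(x,p)$, unless that window is trivial, and
\item a connected set $Z\supseteq L(x,y)\cup X'$ with $|Z|\le k+1$ that contains $I_x$ or $I_{x+1}$.
\end{itemize}
Indeed, $Y$ and $Z$ then show that the split is narrow, because $M\cup\{I_p\}\subseteq L(p,y)\cup\{I_p\}\subseteq X'$.

If $L(x,y)=\emptyset$, take $p=x+1$ and $X'=Z=\{I_p\}$. Otherwise let $K\in L(x,y)\subseteq X$ be the member of $L(x,y)$ that ends last, say at $q$. Then $K$ contains $x$ and overlaps all members of $R(x,q)$. By the choice of $K$, the members of $L(q,y)$ start after $x$. Thus $R(x,q)$ is the disjoint union of $L(q,y)$ and $Q=R(x,q)\cap R(x,y)$, and
\[
|L(q,y)|+|Q|=|R(x,q)|\le k .
\]

\emph{Case 1: $|L(q,y)|\le k/2$.} Take $p=q$ and
\[
X'=\{K\}\cup L(q,y),\qquad Y'=\{K\}\cup R(x,q),\qquad Z=X\cup X'.
\]
All three sets are connected through $K=I_p$, and their sizes are at most $k/2+1$, $k+1$ and $k+1$.

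\emph{Case 2: $|L(q,y)|>k/2$,} so that $|Q|<k/2$. Let $J=[c,d]$ be the member of $L(q,y)$ that ends last. Then $x<c<q<d<y$, see Fig.~\ref{fig:split}. Each neighbor of $J$ in $S$ contains exactly one of $c$ and $d$, and $K$ is a neighbor that contains $c$. Take $p=c$ if at most $k/2$ of these neighbors contain $c$. Otherwise fewer than $k/2$ contain $d$, and we take $p=d$. Let $X'$ consist of $J=I_p$ and its neighbors in $S$ that contain $p$. For either choice,
\[
|X'|\le k/2+1\qquad\text{and}\qquad |X'\setminus\{K\}|<k/2+1 .
\]
Any member of $S\setminus X'$ that contains $p$ nests $J$. By the choice of $J$ it ends at or after $y$, and so it belongs to $Q$ if it starts after $x$. Hence $L(p,y)\subseteq X'$ and $R(x,p)\subseteq X'\cup Q$. Put
\[
Y'=\{K\}\cup Q\cup X',\qquad Z=X\cup X'.
\]
Both sets are connected, as $K$ overlaps $J$ and all of $Q$. Each is the union of $X'\setminus\{K\}$ and a set of at most $k/2+1$ intervals, namely $\{K\}\cup Q$ or $X$. So each has fewer than $k+2$ members.
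\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.55cm,font=\small]
\draw[->] (0,0)--(10.6,0);
\foreach \t/\s in {1/x,3/c,4.5/q,7.5/{p=d},9.5/y}{
  \draw[dotted] (\t,0)--(\t,4.4);
  \node[anchor=base] at (\t,-0.7) {$\s$};}
\draw[|-|] (2,4)--(10.3,4);
\node[above] at (6,4) {the only member of $Q$};
\draw[|-|] (0.2,3)--(4.5,3);
\node[above] at (0.6,3) {$K$};
\draw[|-|,very thick] (3,2)--(7.5,2);
\node[above] at (6,2) {$J$};
\draw[|-|] (2.4,1)--(3.4,1);
\draw[|-|] (3.8,1)--(5.3,1);
\draw[|-|,very thick] (6.5,1)--(8.5,1);
\end{tikzpicture}
\caption{Case 2 for $k=3$. Two neighbors of $J$ contain $c$, so we split at $d$. The thick intervals form $X'$.}
\label{fig:split}
\end{figure}

\subsection{An XP-algorithm for max-weight $k$-overlap sets}

A \emph{subinstance} $(x,y,B,\lambda)$ consists of a window, a set $B$ of intervals entering it, and a function $\lambda\colon B\to\{0,\dots,k\}$. A \emph{solution} is a set $T$ of intervals lying in $(x,y)$ with $\deg_{B\cup T}(I)\le k$ for $I\in T$ and $\deg_T(I)=\lambda(I)$ for $I\in B$. Its \emph{value} is $W(B\cup T)-W(B)$. The solutions of $(0,2n+1,\emptyset,\emptyset)$ are exactly the $k$-overlap sets, and their values are their weights.

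Given a split $(x,p,y,B,M)$, let $B_1$ and $B_2$ be the sets of members of $B\cup M$ that enter $(x,p)$ and $(p,y)$, respectively. Consider functions $\lambda,\lambda_1,\lambda_2$ from $B,B_1,B_2$ to $\{0,\dots,k\}$, extended by zero. We call them \emph{compatible} if
\begin{align*}
\deg_M(I)+\lambda_1(I)+\lambda_2(I)&=\lambda(I) &&\text{for all } I\in B,\\
\deg_{B\cup M}(I)+\lambda_1(I)+\lambda_2(I)&\le k &&\text{for all } I\in M.
\end{align*}

\begin{lemma}\label{lem:join}
Let $T_1$ and $T_2$ be solutions of $(x,p,B_1,\lambda_1)$ and $(p,y,B_2,\lambda_2)$ with values $v_1$ and $v_2$. Then $T=M\cup T_1\cup T_2$ is a solution of $(x,y,B,\lambda)$ if and only if $\lambda,\lambda_1,\lambda_2$ are compatible. Its value is $W(B\cup M)-W(B)+v_1+v_2$.
\end{lemma}

\begin{proof}
Every neighbor of a member of $T_1$ has an endpoint in $(x,p)$. So it is not in $T_2$, and if it is in $B\cup M$, then it is in $B_1$. The same holds with the sides exchanged. Thus each $I\in T_i$ has the same neighbors in $B\cup T$ as in $B_i\cup T_i$, and each $I\in B\cup M$ has exactly $\lambda_i(I)$ neighbors in $T_i$. Both claims follow.
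\end{proof}

The algorithm evaluates a single recurrence. Set $F(x,x+1,\emptyset,\emptyset)=0$, and for $y>x+1$ set
\begin{equation}\label{eq:rec}
F(x,y,B,\lambda)=\max\bigl\{W(B\cup M)-W(B)+F(x,p,B_1,\lambda_1)+F(p,y,B_2,\lambda_2)\bigr\}.
\end{equation}
The maximum is over all narrow splits $(x,p,y,B,M)$ and all $\lambda_1,\lambda_2$ compatible with $\lambda$. It is $-\infty$ if there are none.

\begin{theorem}\label{thm:main}
For every fixed $k\ge0$, a maximum-weight $k$-overlap set of $\cI$ can be computed in $O(\gamma^{2k}\ell)\subseteq O(n^{2k+2})$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:join} and induction on $y-x$, every finite entry of $F$ is the value of a solution of its subinstance, and backtracking finds such a solution.

Conversely, let $S$ be a maximum-weight $k$-overlap set. For a window $(x,y)$, let $T(x,y)$ be the set of members of $S$ that lie in it. This is a solution of the subinstance with $B=L(x,y)\cup R(x,y)$ and $\lambda=\deg_{T(x,y)}$. We claim that if the window is good, then $F(x,y,B,\lambda)$ is at least the value of $T(x,y)$. For a trivial window both are zero. Otherwise take the narrow split from Lemma~\ref{lem:split}. Its sets $B_1$ and $B_2$ consist of all members of $S$ that enter the good windows $(x,p)$ and $(p,y)$, and $T(x,y)=M\cup T(x,p)\cup T(p,y)$. The claim now follows from Lemma~\ref{lem:join} and induction on $y-x$. Since $(0,2n+1)$ is good, we obtain $F(0,2n+1,\emptyset,\emptyset)=W(S)$.

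To evaluate~\eqref{eq:rec}, list the narrow splits by Lemma~\ref{lem:count} and process them by increasing $y-x$. Each has $|B\cup M|\le 2k+2$ and so contributes $O(1)$ terms. The subinstances in these terms are described by $O(1)$ integers of size $O(n)$, so radix sort provides both the processing order and their table addresses in linear time. We store $w(I,J)$ in an array for $I$, indexed by the endpoint of $J$ inside $I$; these arrays have total size $O(\ell)$. Each term then takes constant time, which gives $O(\gamma^{2k}\ell)$ overall. Finally, $\gamma\le n$ and $\ell\le 2n^2$.
\end{proof}

In particular, for a graph with $m$ edges and a fixed cyclic vertex order, an optimal two-sided layout with at most $k$ crossings per exterior edge can be found in $O(m^{2k+2})$ time.

\section{Open questions}

A triangle in the triangulations of~\cite{f} is crossed by at most $3k/2$ chords, whereas a narrow split may involve $2k+2$. Is there a comparably simple algorithm with running time $\gamma^{3k/2+O(1)}\ell$? Our proof also leaves untouched the question from~\cite{kn} whether $k$-BDMWIS on circle graphs is fixed-parameter tractable in $k$.

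\end{document}
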